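\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\utau}{\underline{\tau}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\uU}{\underline{U}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\uh}{\underline{h}}
\newcommand{\tA}{\tilde A}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\be}{{\bf e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\app}{{\rm app}}

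\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{nota}[theo]{Notations}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Nonlinear geometric optics for glancing pulses:\\ uniform existence and the sharp amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify weakly nonlinear geometric optics for pulses in quasilinear, uniformly stable hyperbolic boundary problems at every boundary frequency, including the glancing frequencies that earlier quasilinear results exclude. To each frequency we attach an explicit exponent $\kappa_*\in[0,1/2)$. Boundary pulses of width $\eps$ and amplitude $\eps^{1+\kappa_*}$ produce smooth solutions on a time interval independent of $\eps$. These converge in Lipschitz norm, with a rate, to the leading term of the expansion as long as its profiles stay smooth. A glancing mode of order $\nu$ forms a nonlinear layer of thickness $\eps^{1-1/\nu}$. The layer obeys the Zabolotskaya--Khokhlov equation when $\nu=2$, and a higher order version of it when $\nu\geq3$. The exponent is sharp: at any larger power-law amplitude, the weakly nonlinear bounds can fail on every fixed time interval. This determines exactly when pulses exhibit glancing blow-up, a question raised by Coulombel and Williams. For the compressible Euler equations, $\kappa_*=0$ at all frequencies.
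\end{abstract}

\tableofcontents

\section{Introduction}

We consider short pulses imposed on the boundary of a quasilinear hyperbolic system that is uniformly stable in the sense of Kreiss. Such a pulse splits into waves, one for each normal frequency compatible with its tangential frequency $\beta$. Some of these waves enter the domain and some are evanescent. Others may be \emph{glancing}, which means that their group velocity is tangent to the boundary. Our aim is to determine, with no restriction on $\beta$, how large the pulse may be if the solution is to remain weakly nonlinear on a fixed time interval, and to describe the solution at that amplitude.

The formal theory of reflecting pulses goes back to Majda and Artola \cite{MA}. Coulombel and Williams \cite{CW} justified it for $\beta$ in the hyperbolic region, and Willig \cite{Wi} added evanescent pulses. For quasilinear wavetrains see \cite{W3,CGW,He}. All of these rigorous results exclude the glancing set. The authors of \cite{CW} note in their section 1.1 that their proofs do not apply there. They also leave open whether uniform $L^\infty$ estimates can actually fail for glancing pulses.

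The closest work on glancing modes is that of Williams on \emph{semilinear wavetrains}. He obtained convergence in $L^2$ in \cite{W1}. In \cite{W2} he justified expansions in $L^\infty$ for modes of order two, with a layer of thickness $\sqrt\eps$ governed by a Schr\"odinger-type equation. He also gave examples, with modes of order at least three, in which the existence time tends to zero. The $\sqrt\eps$ scale and the discovery that higher order glancing can amplify are due to that paper. Benoit \cite{Be} studies glancing modes in linear corner problems. A different geometry, in which a ray touches the boundary at a single point, is treated by Cheverry \cite{Ch} and, for pulses, by Wang and Williams \cite{WW}. Those results concern semilinear equations with globally Lipschitz nonlinearities and give convergence in the energy norm. A quasilinear problem requires pointwise control of the gradient, and we know of no earlier result that provides it at a glancing frequency.

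The paper makes three contributions.

1) We construct exact solutions on a time interval independent of $\eps$ for every $\beta$. Hyperbolic modes, evanescent modes and glancing modes of any order may all be present together.

2) We find the nonlinear boundary problem that governs a glancing layer, solve it, and justify it on its whole interval of smoothness. For order two, the equation is that of Zabolotskaya and Khokhlov \cite{ZK}, also called the unsteady transonic small disturbance equation. It is the standard model for weak waves near singular rays and at grazing incidence \cite{Hu,HB}. For its justification as a model of acoustic beams, see \cite{DKR}.

3) We compute the critical amplitude and prove that it is sharp for every system in the class. The threshold depends on the number of decaying waves that merge in a glancing mode, and not on its order alone.

\subsection{Exact solutions and the singular system}

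Let $d\geq2$ and $x=(x',x_d)=(t,y,x_d)$, with $x_0=t$. We study the $N\times N$ problem
\begin{equation}\label{main}
\begin{split}
&\sum_{j=0}^dA_j(v_\eps)\,\partial_{x_j}v_\eps=f(v_\eps)\quad\text{in }x_d>0,\\
&b(v_\eps)|_{x_d=0}=\eps^{1+a}\,G\Big(x',\frac{\phi_0(x')}{\eps}\Big),\qquad v_\eps=0\quad\text{in }t<0.
\end{split}
\end{equation}
Here $\phi_0(x')=\beta\cdot x'$ and $\beta=(\utau,\ueta)\in\R^d\setminus\{0\}$. The functions $A_j$, $f$, $b$ are real and smooth, with $f(0)=0$ and $b(0)=0$. The profile $G(x',\theta)$ is an $\R^p$-valued Schwartz function that vanishes for $t<0$. The exponent $a\geq0$ fixes the amplitude; the scaling of \cite{CW} is $a=0$.

Write $v_\eps=\eps u_\eps$ and $\cO_T:=\{x: t<T,\ x_d>0\}$. The weakly nonlinear regime is the one in which
\[
\|u_\eps\|_{\eps,T}:=|u_\eps|_{L^\infty(\cO_T)}+\eps\,|\nabla_xu_\eps|_{L^\infty(\cO_T)}
\]
stays bounded. Following \cite{JMR,W3,CW}, we look for $u_\eps(x)=U_\eps(x,\phi_0/\eps)$. With $\tA_j:=A_d^{-1}A_j$, the function $U_\eps(x,\theta)$ should solve the \emph{singular system}
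\begin{equation}\label{sing}
\begin{split}
&\partial_{x_d}U+\sum_{j=0}^{d-1}\tA_j(\eps U)\Big(\partial_{x_j}+\frac{\beta_j}{\eps}\partial_\theta\Big)U=\frac1\eps A_d(\eps U)^{-1}f(\eps U),\\
&\eps^{-1}b(\eps U)|_{x_d=0}=\eps^aG,\qquad U=0\quad\text{in }t<0.
\end{split}
\end{equation}
The linearized system satisfies uniform $L^2$ estimates for every $\beta$. In \cite{W3,CW}, uniform $L^\infty$ estimates come from a block diagonalization near $\beta$ that separates incoming from outgoing waves. This separation breaks down at a glancing frequency.

\subsection{Assumptions and main results}\label{results}

When no argument is shown, $A_j$ and $\tA_j$ are evaluated at $v=0$. We set
\[
B:=\dd b(0),\quad F_0:=\dd f(0),\quad L(\tau,\xi):=\tau I+\sum_{j=1}^d\xi_jA_j,\quad \tA(\beta):=\sum_{j=0}^{d-1}\beta_j\tA_j.
\]

\begin{ass}\label{ass1}
We have $A_0\equiv I$. For $v$ near $0$ and $\xi\in\R^d\setminus\{0\}$, the matrix $\sum_{j=1}^d\xi_jA_j(v)$ is diagonalizable, with real eigenvalues of constant multiplicity. The matrix $A_d$ is invertible and has $p$ positive eigenvalues, counted with multiplicity.
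\end{ass}

The eigenvalues and eigenprojectors are then smooth in $v$ and analytic in $\xi$. For $\zeta=(\tau-i\gamma,\eta)$, put $\cA(\zeta):=-iA_d^{-1}L(\zeta,0)$. When $\gamma>0$, the stable subspace $\E^s(\zeta)$ of $\cA(\zeta)$ has dimension $p$. It extends continuously to $\{\gamma\geq0,\ \zeta\neq0\}$ by the theorem of Kreiss and M\'etivier \cite{K,Me}.

\begin{ass}[Uniform stability]\label{ass2}
The map $B:\E^s(\zeta)\to\C^p$ is an isomorphism for all $\zeta\neq0$ with $\gamma\geq0$.
\end{ass}

These are the assumptions of \cite{CW}, without the one on $\beta$.

\medskip
\textbf{Modes and exponents.} Let $\omega_m$ denote the distinct real roots of $\det L(\beta,\omega)=0$, and let $\phi_m:=\phi_0+\omega_mx_d$. Since $\beta\neq0$, we have $(\ueta,\omega_m)\neq0$. So there is a unique eigenvalue, which we call $\lambda_m(v,\xi)$, such that
\begin{equation}\label{order}
\utau+\lambda_m(0,\ueta,\omega_m+h)=c_mh^{\nu_m}+O(h^{\nu_m+1}),\qquad c_m\neq0,\quad\nu_m\geq1.
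\end{equation}
The \emph{order} $\nu_m$ is finite because $A_d$ is invertible. The mode is hyperbolic if $\nu_m=1$ and glancing if $\nu_m\geq2$. Let $\mu_m$ be the number of solutions of $c_mh^{\nu_m}=i$ with ${\rm Im}\,h>0$:
\[
\mu_m=\frac{\nu_m}2\quad(\nu_m\text{ even}),\qquad\mu_m=\frac{\nu_m+{\rm sgn}\,c_m}{2}\quad(\nu_m\text{ odd}).
\]
The set $\cI:=\{m:\mu_m\geq1\}$ consists of the incoming hyperbolic modes and all the glancing modes.

\begin{defn}
For $m\in\cI$ let
\[
\kappa_m:=\frac{\mu_m-1}{\nu_m},\qquad\ell_m:=\frac12-\frac1{2\nu_m}.
\]
Let $\kappa_*$, $\nu_*$, $\ell_*$ be the maxima over $\cI$ of $\kappa_m$, $\nu_m$, $\ell_m$. If $\cI$ is empty, we set them equal to $0$, $1$, $0$. We call $\kappa_*$ the \emph{amplification exponent} of $\beta$.
\end{defn}

Since $|2\mu_m-\nu_m|\leq1$, we have
\begin{equation}\label{ineq}
0\leq\kappa_m\leq\ell_m\leq\kappa_m+\frac1{\nu_m},\qquad\ell_*\leq\kappa_*+\frac1{\nu_*}.
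\end{equation}

Put $L_m:=L(\beta,\omega_m)$ and $K_m:=\ker L_m$. Let $\Pi_m(h)=\sum_{j\geq0}\Pi_{m,j}h^j$ be the eigenprojector associated with $\lambda_m(0,\ueta,\omega_m+h)$. For real $k\neq0$, let $\E^e(k\beta)$ be the sum of the generalized eigenspaces of $\cA(k\beta)=-ik\tA(\beta)$ for eigenvalues with negative real part. The next lemma is a form of the classical block structure \cite{K,Me}. A proof is included in Appendix \ref{append}.

\begin{lem}\label{structure}
(a) We have $L_m\Pi_{m,0}=\Pi_{m,0}L_m=0$, and
\[
L_m\Pi_{m,j}+A_d\Pi_{m,j-1}=0\quad(1\leq j<\nu_m),\qquad\Pi_{m,0}A_d\Pi_{m,\nu_m-1}=c_m\Pi_{m,0}.
\]
(b) For $j<\nu_m$, the map $\Pi_{m,j}$ is injective on $K_m$. The generalized eigenspace of $\tA(\beta)$ for the eigenvalue $-\omega_m$ is $\bigoplus_{j<\nu_m}\Pi_{m,j}K_m$, and $(\tA(\beta)+\omega_m)^{\nu_m}$ vanishes on it.

\noindent(c) For $k\neq0$ we have $\E^s(k\beta)=\E^e(k\beta)\oplus\bigoplus_{m\in\cI}\bigoplus_{j<\mu_m}\Pi_{m,j}K_m$.
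\end{lem}

A hat denotes the Fourier transform in $\theta$, with dual variable $k$. By (c) and Assumption \ref{ass2}, any $\R^p$-valued function $H(x',\theta)$ in $L^2$ has a unique decomposition
\begin{equation}\label{decomp}
\hat H=B\Big(\hat H_e+\sum_{m\in\cI}\sum_{j<\mu_m}\Pi_{m,j}\hat H_{m,j}\Big),\qquad\hat H_e(k)\in\E^e(k\beta),\quad\hat H_{m,j}(k)\in K_m.
\end{equation}
The maps $H\mapsto H_e,H_{m,j}$ are Fourier multipliers depending only on the sign of $k$, and they preserve real functions. The evanescent profile $\cU_e[H](x',z,\theta)$ is defined by
\begin{equation}\label{evan}
\widehat{\cU_e[H]}:={\rm e}^{z\cA(k\beta)}\hat H_e,\qquad\text{so that}\qquad|\widehat{\cU_e[H]}|\leq C{\rm e}^{-|k|z/C}|\hat H|.
\end{equation}

\textbf{Main results.} For $m\in\cI$ define
\[
X_m:=\partial_t+\nabla_\eta\lambda_m(0,\ueta,\omega_m)\cdot\nabla_y,\qquad q_m:=\nabla_v\lambda_m(0,\ueta,\omega_m),\qquad E_m:=\Pi_{m,0}F_0.
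\]
The profile of mode $m$ is a real $K_m$-valued function $\sigma(x',z,\theta)$ on $z>0$. It solves
\begin{equation}\label{profile}
\begin{split}
&\partial_\theta^{\nu_m-1}\big(X_m\sigma+(q_m\cdot\sigma)\,\partial_\theta\sigma-E_m\sigma\big)+c_m\,\partial_z^{\nu_m}\sigma=0,\\
&\partial_z^j\sigma|_{z=0}=\partial_\theta^jh_j\quad(0\leq j<\mu_m),\qquad\sigma=0\quad\text{in }t<0.
\end{split}
\end{equation}
For $\nu_m=1$ this is the Burgers equation of \cite{CW}. For $\nu_m=2$ it is the Zabolotskaya--Khokhlov equation with a Dirichlet condition.

Let $a\geq\kappa_*$. The \emph{leading profile} $\sigma_m^0$ is the solution with data
\begin{equation}\label{data0}
h^0_{m,j}:=0\quad(j<\mu_m-1),\qquad h^0_{m,\mu_m-1}:=\eps^{a-\kappa_m}G_{m,\mu_m-1}.
\end{equation}
If $\kappa_m=a$, this problem does not depend on $\eps$. Proposition \ref{exist} shows that it has a unique $H^\infty$ solution, with a maximal existence time $T_m>0$. If $\kappa_m<a$, the same proposition shows that for small $\eps$ the profile exists on any given interval $t<T$ and has size $O(\eps^{a-\kappa_m})$. We set $T_*:=\min\{T_m:\kappa_m=a\}$, with $T_*=\infty$ if there is no such mode, and
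\begin{equation}\label{uapp}
u^\app_\eps(x):=\sum_{m\in\cI}\sigma^0_m\Big(x',\frac{x_d}{\eps^{1-1/\nu_m}},\frac{\phi_m}\eps\Big)+\eps^a\,\cU_e[G]\Big(x',\frac{x_d}\eps,\frac{\phi_0}\eps\Big).
\end{equation}

\begin{theo}\label{thmA}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and let $\beta\neq0$ be arbitrary. Let $a\geq\kappa_*$, $0<T<T_*$ and $0<\delta<\frac1{2\nu_*}$. There are $\eps_0>0$ and $C>0$ such that, for $0<\eps\leq\eps_0$, problem \eqref{main} has a solution $v_\eps=\eps u_\eps\in H^\infty(\cO_T)$ with
\[
\|u_\eps\|_{\eps,T}\leq C,\qquad\|u_\eps-u_\eps^\app\|_{\eps,T}\leq C\eps^\delta.
\]
It is unique among solutions in $H^1\cap W^{1,\infty}$ with values in a fixed small neighborhood of $0$.
\end{theo}

When $a=\kappa_*>0$, a boundary pulse of size $\eps^{1+\kappa_*}$ thus creates a layer of size $\eps$, although the problem is uniformly stable. The second theorem shows that $a$ cannot be lowered.

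\begin{theo}\label{thmB}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and let $0\leq a<\kappa_*$. There is a proper subspace of $\R^p$ such that the following holds for every vector $\be$ outside it. Let $T>0$ and $G=g\,\be$, where the scalar function $g$ does not vanish identically on $\{\phi_0(x')=0,\ t<T\}$. Then there is no sequence $\eps\to0$ along which \eqref{main} has solutions $\eps u_\eps\in H^1\cap W^{1,\infty}(\cO_T)$ with $\|u_\eps\|_{\eps,T}$ bounded.

If the $A_j$ are constant and $b$ is linear, the same is true with $|u_\eps|_{L^\infty(\cO_T)}$ in place of $\|u_\eps\|_{\eps,T}$.
\end{theo}

A single $g$ can satisfy the hypothesis for all $T>0$. Taking $a=0$ in both theorems answers the question of \cite{CW}.

\begin{cor}
At the usual amplitude $a=0$, the following are equivalent:

(i) for every $G$ there is $T>0$ such that solutions exist on $\cO_T$ for small $\eps$, with $\|u_\eps\|_{\eps,T}$ bounded;

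(ii) every glancing mode at $\beta$ has either $\nu_m=2$, or $\nu_m=3$ and $c_m<0$.
\end{cor}

\begin{rem}[Examples]
1) Consider the compressible Euler equations near a constant state with velocity ${\bf u}$ and sound speed $c$, where $|{\bf u}_d|\neq0,c$. The eigenvalue ${\bf u}\cdot\xi$ never glances. The eigenvalues ${\bf u}\cdot\xi\pm c|\xi|$ can glance only where $\eta\neq0$, and there $\partial^2_{\xi_d}|\xi|\neq0$. Hence $\kappa_*=0$ for all $\beta$. Theorem \ref{thmA} applies with $a=0$ to every uniformly stable boundary condition.

2) Take $d=2$, $f=0$, $\beta=(0,1)$ and
\[
A_1(v)=\begin{pmatrix}v_1&0&0\\0&v_1&1\\0&1&v_1\end{pmatrix},\qquad A_2=\begin{pmatrix}0&0&1\\0&2&0\\1&0&0\end{pmatrix},\qquad b(v)=(v_1+v_3,v_2).
\]
The system is symmetric and strictly hyperbolic. The boundary condition is strictly dissipative, hence uniformly stable. The only root is $\omega=0$, and $\lambda(0,1,h)=2h^3+O(h^4)$, so $\kappa_*=1/3$. For $a=1/3$ we get $v_1\approx\eps\,\sigma(x',x_2/\eps^{2/3},y/\eps)$, where
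\[
\partial_\theta^2(\partial_t\sigma+\sigma\partial_\theta\sigma)+2\partial_z^3\sigma=0,\qquad\sigma|_{z=0}=0,\qquad\partial_z\sigma|_{z=0}=-\partial_\theta G_2.
\]
Replacing $v_1I$ by $0$ in $A_1$ gives a linear problem in which $u_\eps$ is unbounded when $a=0$.
\end{rem}

\begin{rem}
Theorem \ref{thmB} says that the weakly nonlinear bounds are lost. It does not say that a shock forms. We also do not claim that the rate in Theorem \ref{thmA} is optimal.
\end{rem}

\begin{nota}
(a) Let $\Omega_T:=\{(x',z,\theta):t<T,\ z>0\}$ and $b\Omega_T:=\{(x',\theta):t<T\}$. In the singular system, $z$ stands for $x_d$. All functions vanish for $t<0$. We write $\partial:=(\partial_{x'},\partial_\theta)$ for the tangential derivatives.

(b) The norms of $H^n:=H^n(b\Omega_T)$, $L^2H^n:=L^2(\R_+;H^n)$ and $L^\infty H^n:=L^\infty(\R_+;H^n)$ are $\langle\cdot\rangle_n$, $|\cdot|_{0,n}$ and $|\cdot|_{\infty,n}$. For a function on $\Omega_T$, the norm $\langle\cdot\rangle_n$ refers to its trace. We put $|W|_{0,n,\gamma}:=\sum_{|\alpha|\leq n}|{\rm e}^{-\gamma t}\partial^\alpha W|_{L^2}$ and define $\langle W\rangle_{n,\gamma}$ in the same way.

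(c) ``$W=O(\varrho)$ in $L^2H^\infty$'' means that $|W|_{0,n}\leq C_n\varrho$ for every $n$. The same convention applies to other spaces defined by a sequence of norms. The space $H^\infty(\Omega_T)$ includes derivatives in $z$.
\end{nota}

\subsection{Profile equations}\label{derivation}

We first reduce to a linear boundary condition. Let $B^+$ be a right inverse of $B$. The change of unknown $v\mapsto v+B^+(b(v)-Bv)$ is tangent to the identity and turns $b(v)$ into $Bv$. It preserves the assumptions and the coefficients in \eqref{profile}. It changes a bounded family $u_\eps$ by $O(\eps)$ in the norm $\|\cdot\|_{\eps,T}$. We therefore assume from now on that $b(v)=Bv$.

System \eqref{sing} then reads
\begin{equation}\label{abstract}
\cP U+\bA(U)\cdot\partial U=\Phi(U),\qquad BU|_{x_d=0}=\eps^aG,
\end{equation}
where $\Phi(U):=\eps^{-1}A_d(\eps U)^{-1}f(\eps U)$ and
\[
\cP:=\partial_{x_d}+\sum_{j<d}\tA_j\partial_{x_j}+\frac1\eps\tA(\beta)\partial_\theta,\qquad\bA(U)\cdot\partial:=\sum_{j<d}\frac{\tA_j(\eps U)-\tA_j}{\eps}\,(\eps\partial_{x_j}+\beta_j\partial_\theta).
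\]
Set $\cM(U):=A_d\sum_{j<d}\beta_j\,\dd\tA_j(0)\cdot U$. Taylor's formula gives
\begin{equation}\label{taylor}
A_d\big(\bA(U)\cdot\partial U-\Phi(U)\big)=\cM(U)\partial_\theta U-F_0U+\eps\,\cR(U,\partial U).
\end{equation}
The functions $\bA$, $\Phi$, $\cR$ vanish at the origin. They are bounded in $C^\infty$ on any fixed ball as $\eps\to0$.

For a function $V(x',z,\theta)$ and $m\in\cI$, write
\[
[V]_m(x,\theta):=V\Big(x',\frac{x_d}{\eps^{2\ell_m}},\theta+\frac{\omega_mx_d}{\eps}\Big).
\]
Then
\begin{equation}\label{scale}
|[V]_m|_{0,n}=\eps^{\ell_m}|V|_{0,n},\qquad|[V]_m|_{\infty,n}=|V|_{\infty,n}.
\end{equation}
We drop the index $m$, except on $L_m$, and put $Y:=\partial_\theta^{-1}\partial_z$ and $L':=\sum_{j<d}A_j\partial_{x_j}$. The chain rule gives
\begin{equation}\label{chain}
A_d\cP[V]=\big[\eps^{-1}\partial_\theta(L_m+\eps^{1/\nu}A_dY)V+L'V\big].
\end{equation}
If $\sigma$ takes values in $K_m$, Lemma \ref{structure}(a) makes the following sum telescope:
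\begin{equation}\label{telescope}
\eps^{-1}\partial_\theta(L_m+\eps^{1/\nu}A_dY)\sum_{j<\nu}\eps^{j/\nu}\Pi_jY^j\sigma=A_d\Pi_{\nu-1}\partial_\theta Y^\nu\sigma.
\end{equation}
With $V=\sum_{j<\nu}\eps^{j/\nu}\Pi_jY^j\sigma$, the error of order one in the equation is therefore
\begin{equation}\label{defS}
S:=A_d\Pi_{\nu-1}\partial_\theta Y^\nu\sigma+L'\sigma-F_0\sigma+\cM(\sigma)\partial_\theta\sigma.
\end{equation}
A corrector can remove it if $\Pi_0S=0$. Differentiating the eigenvalue equation in $\eta$ and in $v$ gives the usual identities
\begin{equation}\label{lax}
\Pi_0L'\Pi_0=X\,\Pi_0,\qquad\Pi_0\cM(w)\Pi_0=(q\cdot w)\,\Pi_0.
\end{equation}
For the second one, note that $\cM(w)$ differs from the $v$-derivative of the symbol at $(\beta,\omega_m)$ by a left multiple of $L_m$. Thus $\Pi_0S=0$ is the equation
\begin{equation}\label{profile2}
X\sigma+\cD\sigma+(q\cdot\sigma)\partial_\theta\sigma=E\sigma,\qquad\cD:=c\,\partial_\theta Y^\nu,
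\end{equation}
which is \eqref{profile}. The boundary condition prescribes $\eps^{j/\nu}Y^j\sigma=\eps^aG_{m,j}$ for $j<\mu$. The largest of these data is the one with $j=\mu-1$. This explains \eqref{data0} and the exponent $\kappa_m$.

\subsection{Error analysis}

We do not look for a uniform $L^\infty$ estimate of the linearized problem. Instead we show that passing from $L^2$ to $L^\infty$ in $x_d$ costs only a factor $\eps^{-\ell_*}$, rather than the factor $\eps^{-1/2}$ given by the Sobolev inequality. An iteration in the spirit of Gu\`es \cite{Gu} then produces an exact solution near any approximate solution whose residual is $O(\eps^{\ell_*+\delta})$. This is done in section \ref{exact}.

The gap between $\ell_*$ and $1/2$ is what makes the argument work. Interactions between distinct modes and the evanescent waves leave residuals of size about $\eps^{1/2}$, so they need no correctors. The operator $Y$ is singular at $k=0$, and we use low frequency cutoffs as in \cite{AR,CW}. The errors from these cutoffs must also be of size about $\eps^{1/2}$. This requires pointwise bounds on the profiles near $k=0$, which are proved in section \ref{profiles}.

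One difficulty remains. The components $Y^j\sigma$ with $j\geq\mu_m$ leave a boundary residual of size about $\eps^{a+1/\nu_*}$. By \eqref{ineq}, this can be as large as $\eps^{\ell_*}$. In section \ref{error} we reduce it by solving the nonlinear profile equations a second time, with corrected data. Theorem \ref{thmB} is proved in section \ref{sharp}.

\section{Exact solutions of the singular problem}\label{exact}

\subsection{Estimates for the linearized problem}

We use the following standard result, which rests on the symmetrizers of \cite{K,Me}. See \cite[chapter 9]{BS} for Lipschitz coefficients and \cite[chapter 7]{CP} for tangential regularity.

\begin{theo}\label{kreiss}
Let Assumptions \ref{ass1} and \ref{ass2} hold. Let $v(x)$ take values in a sufficiently small fixed neighborhood of $0$, with $|\nabla v|_{L^\infty}\leq K$. For $L^2$ data $(F,g)$ vanishing in $t<0$, the problem
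\[
\partial_{x_d}w+\sum_{j<d}\tA_j(v)\partial_{x_j}w=F\quad\text{in }\cO_T,\qquad Bw|_{x_d=0}=g
\]
has a unique $L^2$ solution vanishing in $t<0$. For $\gamma\geq\gamma_0(K)$,
\[
\gamma|{\rm e}^{-\gamma t}w|_{L^2}+\sqrt\gamma\,|{\rm e}^{-\gamma t}w_{|x_d=0}|_{L^2}\leq C(K)\big(|{\rm e}^{-\gamma t}F|_{L^2}+\sqrt\gamma\,|{\rm e}^{-\gamma t}g|_{L^2}\big).
\]
If all $x'$-derivatives of $v$ are bounded, then the $x'$-derivatives of $w$ and of its trace are bounded in $L^2$ by those of the data up to the same order.
\end{theo}

The singular version needs no further calculus; compare \cite[Theorem 2.1]{CW}.

\begin{lem}\label{L1}
Let $V\in L^\infty H^\infty$, and suppose that $V$, $\partial V$ and $\eps\partial_{x_d}V$ are bounded by $K$. Let $\eps\leq\eps_0(K)$, $F\in L^2H^\infty$ and $g\in H^\infty$. Then the problem $\cP W+\bA(V)\cdot\partial W=F$, $BW|_{x_d=0}=g$ has a unique solution $W\in L^2H^\infty$, and its trace is in $H^\infty$. For $\gamma\geq\gamma_0(K)$,
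\begin{equation}\label{estL1}
\gamma|W|_{0,0,\gamma}+\sqrt\gamma\,\langle W\rangle_{0,\gamma}\leq C(K)\big(|F|_{0,0,\gamma}+\sqrt\gamma\,\langle g\rangle_{0,\gamma}\big).
\end{equation}
\end{lem}

\begin{proof}
The change of variable $s=\theta-\phi_0(x')/\eps$ turns $\partial_{x_j}+\beta_j\partial_\theta/\eps$ into $\partial_{x_j}$. We obtain the problem of Theorem \ref{kreiss} with a parameter $s$, and with coefficient $v(x)=\eps V(x,s+\phi_0/\eps)$. The Lipschitz norm of $v$ is at most $CK$. We solve for each $s$. The solution is regular in $x'$, and its regularity in $s$ follows by difference quotients, since the operator contains no $s$-derivative. Squaring the estimates and integrating in $s$ gives the result.
\end{proof}

\begin{lem}\label{ode}
Let $\xi\in\R$, and let $w,F\in L^2(\R_+)$ satisfy $w'+i\xi\tA(\beta)w=F$. Then
\[
|w|_{L^\infty}\leq C\langle\xi\rangle^{\ell_*}\big(|w|_{L^2}+|F|_{L^2}\big)+C|w(0)|,
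\]
with $C$ independent of $\xi$.
\end{lem}

\begin{proof}
For $|\xi|\leq1$, use $|w|^2_{L^\infty}\leq2|w|_{L^2}|w'|_{L^2}$. For $|\xi|\geq1$, we treat each generalized eigenspace of $\tA(\beta)$ separately. For a nonreal eigenvalue, we integrate from $0$ or from $+\infty$, according to the direction of decay. This gives $|w|_{L^\infty}\leq C(|w(0)|+|F|_{L^2})$.

For the eigenvalue $-\omega_m$, we multiply by ${\rm e}^{-i\xi\omega_mx_d}$. By Lemma \ref{structure}(b), we may then assume that $w'=\xi\cN w+F$ with $\cN^\nu=0$, where $\nu=\nu_m\leq\nu_*$. Let $l:=|\xi|^{-(1-1/\nu)}$. For $z\geq0$ and $0\leq r\leq l$, Duhamel's formula gives
\[
|w(z+r)-{\rm e}^{r\xi\cN}w(z)|\leq C(|\xi|l)^{\nu-1}l^{1/2}|F|_{L^2}=Cl^{-1/2}|F|_{L^2}.
\]
Now $r\mapsto{\rm e}^{r\xi\cN}w(z)$ is a polynomial of degree less than $\nu$. Its value at $r=0$ is therefore at most $Cl^{-1/2}$ times its norm in $L^2(0,l)$. Since $l\leq1$, we get $|w(z)|\leq Cl^{-1/2}(|w|_{L^2}+|F|_{L^2})$. Finally, $l^{-1/2}\leq|\xi|^{\ell_*}$.
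\end{proof}

Apply the lemma to $\widehat{\partial^\alpha W}$ for fixed $(x',k)$, with $\xi=k/\eps$. The source is the transform of $\partial^\alpha(\cP W-\sum_{j<d}\tA_j\partial_{x_j}W)$. Since $\langle k/\eps\rangle^{\ell_*}\leq\eps^{-\ell_*}\langle k\rangle$, integration in $(x',k)$ gives
\begin{equation}\label{estL2}
|W|_{\infty,n}\leq C_n\Lambda\big(|W|_{0,n+2}+|\cP W|_{0,n+1}+\langle W\rangle_n\big),\qquad\Lambda:=\eps^{-\ell_*}.
\end{equation}

\subsection{Construction of exact solutions near approximate ones}

\begin{prop}\label{stab}
Let $T\leq T_0$. Let $\uU$ be bounded in $L^\infty H^\infty$, with $\eps\partial_{x_d}\uU$ bounded in $L^\infty$. Suppose that
\begin{align*}
R&:=\cP\uU+\bA(\uU)\cdot\partial\uU-\Phi(\uU)=O(\varrho)\quad\text{in }L^2H^\infty,\\
r&:=B\uU|_{x_d=0}-\eps^aG=O(\varrho)\quad\text{in }H^\infty.
\end{align*}
If $\eps$ and $\Lambda\varrho$ are small enough, then \eqref{abstract} has a solution $\uU+W$ on $\Omega_T$ with
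\[
W=O(\varrho)\ \text{ in }L^2H^\infty,\qquad W=O(\Lambda\varrho)\ \text{ in }L^\infty H^\infty.
\]
The smallness conditions and the constants depend only on $T_0$ and on the constants in the hypotheses.
\end{prop}

\begin{proof}
\textbf{1. The iteration.} Set $W^0:=0$ and $V^i:=\uU+W^i$. Define $W^{i+1}$ by
\begin{equation}\label{iter}
\cP W^{i+1}+\bA(V^i)\cdot\partial W^{i+1}=\Psi(W^i)-R,\qquad BW^{i+1}|_{x_d=0}=-r,
\end{equation}
where
\[
\Psi(W):=\Phi(\uU+W)-\Phi(\uU)-\big(\bA(\uU+W)-\bA(\uU)\big)\cdot\partial\uU.
\]
Equivalently, $\cP V^{i+1}+\bA(V^i)\cdot\partial V^{i+1}=\Phi(V^i)$. This equation bounds $\eps\partial_{x_d}V^{i+1}$ in terms of the sup norms of $V^i$ and $\partial V^{i+1}$.

Fix an integer $s_0>(d+1)/2$, and let $n_1:=2s_0+10$. As long as $|W^i|_{\infty,n_1-3}\leq1$ for the iterates already constructed, Lemma \ref{L1} applies with a fixed $K$. Together with \eqref{estL2}, it gives $W^{i+1}\in L^2H^\infty\cap L^\infty H^\infty$.

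\textbf{2. Two estimates.} For $n\geq n_1$, put
\[
N_i:=\gamma|W^i|_{0,n,\gamma}+\sqrt\gamma\,\langle W^i\rangle_{n,\gamma},\qquad y_i:=|W^i|_{\infty,n-3},\qquad y_i':=|W^i|_{\infty,n-4}\leq y_i.
\]
In this step, $C$ depends on $n$ and on a bound for $y_i'$, but not on $\gamma$. By the Sobolev embedding, $y_i'$ controls the sup norm of the tangential derivatives of $W^i$ up to order $n/2+1$. In a product of derivatives of total order at most $n$, at most one factor has order greater than $n/2$. Hence
\[
|\Psi(W^i)|_{0,n,\gamma}+|\bA(V^i)-\bA(\uU)|_{0,n,\gamma}\leq C|W^i|_{0,n,\gamma}.
\]
Consider a term $\partial^{\alpha'}\bA(V^i)\cdot\partial^{\alpha''}\partial W^{i+1}$ with $|\alpha'|+|\alpha''|\leq n$ and $|\alpha''|<n$. If $|\alpha'|\leq n/2+1$, the first factor is bounded. Otherwise the second factor is bounded by $Cy_{i+1}'$, and we write $\bA(V^i)=\bA(\uU)+(\bA(V^i)-\bA(\uU))$. In both cases the weighted $L^2$ norm of the term is at most
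\[
C\big(|W^{i+1}|_{0,n,\gamma}+y'_{i+1}|W^i|_{0,n,\gamma}\big).
\]
This controls the commutators of \eqref{iter} with $\partial^\alpha$, $|\alpha|\leq n$. It also controls $|\bA(V^i)\cdot\partial W^{i+1}|_{0,n-2,\gamma}$. So \eqref{estL1} and \eqref{estL2} give
\begin{align}
N_{i+1}&\leq\frac C\gamma\big(N_{i+1}+(1+y'_{i+1})N_i\big)+C\sqrt\gamma\,\varrho,\label{it1}\\
y_{i+1}&\leq C\Lambda{\rm e}^{\gamma T_0}\big(N_{i+1}+(1+y'_{i+1})N_i+\varrho\big).\label{it2}
\end{align}

\textbf{3. The case $n=n_1$.} Take $C$ corresponding to the bound $y_i'\leq1$. Fix $\gamma\geq\max(\gamma_0,4C)$ and put $C_1:=4C\sqrt\gamma$. Assume that $N_i\leq C_1\varrho$ and $y_i\leq1$. Then \eqref{it1} gives
\[
N_{i+1}\leq\tfrac13(2+y_{i+1})\,C_1\varrho.
\]
Inserting this in \eqref{it2}, we find $y_{i+1}\leq C_2\Lambda\varrho\,(1+y_{i+1})$, with $C_2$ independent of $i$, $\eps$, $\varrho$. If $C_2\Lambda\varrho\leq1/2$, it follows that $y_{i+1}\leq2C_2\Lambda\varrho\leq1$, and then $N_{i+1}\leq C_1\varrho$. So these bounds hold for all $i$.

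\textbf{4. Larger $n$.} We argue by induction on $n$. The result for $n-1$ bounds all the $y_i'$. For a large $\gamma$ depending on $n$, \eqref{it1} gives $N_{i+1}\leq\frac12N_i+C_n\varrho$. Hence $N_i\leq2C_n\varrho$ for all $i$, and \eqref{it2} gives $y_i\leq C_n'\Lambda\varrho$.

\textbf{5. Convergence.} The difference $W^{i+1}-W^i$ solves a problem like \eqref{iter}, with zero boundary data and a source bounded pointwise by $C|W^i-W^{i-1}|$. By \eqref{estL1} with $\gamma$ large, the iterates and their traces converge in $L^2$. By interpolation they converge in every $L^2H^n$. The limit solves the problem and inherits the bounds.
\end{proof}

\begin{rem}\label{general}
The proof uses only the following facts: $\cP$ is a closed linear operator that commutes with $\partial$; the functions $\bA$ and $\Phi$ are smooth; and Lemma \ref{L1} and \eqref{estL2} hold. It therefore applies to any other operator $\cP$ with these properties. In section \ref{profiles} we use it with $\Lambda=1$ and with homogeneous boundary conditions on $W$. In that case the boundary norms and the conditions involving $\eps$ are simply omitted.
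\end{rem}

\section{Construction of the pulse profiles}\label{profiles}

In this section we fix $m\in\cI$ and drop the index. For $\sigma\in H^\infty(\Omega_T)$, problem \eqref{profile} is equivalent to \eqref{profile2} with the boundary conditions $Y^j\sigma|_{z=0}=h_j$, $j<\mu$.

The profiles need not have moment zero, and they may decay slowly in $\theta$. We therefore measure them on the Fourier side.

\begin{defn}
For $s\in\R$, let $\cZ^s$ be the class of functions $h(x',\theta)$ such that, for every $n$,
\[
|\hat h(\cdot,k)|_{H^n(\{t<T\})}\leq C_n|k|^s\langle k\rangle^{-n}\quad\text{for almost all }k\neq0.
\]
The classes $\cZ_2^s$ and $\cZ^s_\infty$ of functions of $(x',z,\theta)$ are defined in the same way, with the norms of $L^2_zH^n_{x'}$ and $L^\infty_zH^n_{x'}$.
\end{defn}

These classes grow as $s$ decreases. For $s>-1/2$, they are contained in $H^\infty$, $L^2H^\infty$ and $L^\infty H^\infty$ respectively. For smaller $s$, their elements are just functions of $k\neq0$. The multipliers in \eqref{decomp} preserve $\cZ^s$, and $G\in\cZ^0$.

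\begin{lem}\label{product}
Let $u=O(1)$ and $v=O(\varrho)$ in $H^\infty(\Omega_T)$. Then $uv$ and each of its derivatives are $O(\varrho)$ in $\cZ_2^0$ and in $\cZ^0_\infty$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality in $\theta$ and the Sobolev embedding in $(x',z)$,
\[
|\widehat{uv}(k)|_{L^2_{x',z}}\leq|u|_{L^2_\theta L^\infty_{x',z}}|v|_{L^2}\leq C\varrho.
\]
The same bound holds for all derivatives of $uv$. The $L^\infty_z$ bounds follow from the $H^1_z$ bounds.
\end{proof}

\subsection{The linear profile problem}

For $k\neq0$, let $\cD_k:=c\,(ik)^{1-\nu}\partial_z^\nu$. Interpolation on the half-line and the inequality $|w|^2_{L^\infty}\leq2|w|_{L^2}|w'|_{L^2}$ give, for any $w\in H^\nu(\R_+)$,
\begin{equation}\label{interp}
\begin{split}
|\partial_z^jw|_{L^2}&\leq C|k|^{j-j/\nu}\big(|w|_{L^2}+|\cD_kw|_{L^2}\big),\qquad0\leq j\leq\nu,\\
|\partial_z^jw|_{L^\infty}&\leq C|k|^{j-j/\nu+\ell}\big(|w|_{L^2}+|\cD_kw|_{L^2}\big),\qquad0\leq j<\nu.
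\end{split}
\end{equation}

\begin{lem}\label{accretive}
With the boundary conditions $\partial_z^jw(0)=0$, $j<\mu$, the operator $\cD_k$ is maximal accretive on $L^2(\R_+)$.
\end{lem}

\begin{proof}
Suppose $\nu=2\mu$. Then $\int\bar w\,\partial_z^\nu w$ is real and $(ik)^{1-\nu}$ is imaginary, so ${\rm Re}\,(\cD_kw,w)=0$. Suppose $\nu=2l+1$. Then $l$ integrations by parts give
\[
{\rm Re}\,(\cD_kw,w)=-\frac c2\,k^{-2l}|\partial_z^lw(0)|^2.
\]
This is nonnegative if $c<0$. It vanishes if $c>0$, because then $\mu=l+1$.

It remains to solve $(1+\cD_k)w=F$. By conjugation we may assume $k>0$. The function ${\rm e}^{ikhz}$ solves the homogeneous equation when $c\,h^\nu=i/k$. None of these roots is real, so we can solve on the whole line by Fourier transform. Exactly $\mu$ of the roots give decaying solutions. On their span, the map $w\mapsto(\partial_z^jw(0))_{j<\mu}$ is injective by accretivity, hence bijective. We can therefore correct the boundary values.
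\end{proof}

It follows that $\cD$, with these boundary conditions, is maximal accretive on $L^2(\dd y\,\dd z\,\dd\theta)$.

\begin{lem}\label{profL}
Let $\cP:=X+\cD$ and $\bA(V)\cdot\partial:=(q\cdot V)\partial_\theta$, with the boundary conditions $\partial_z^jW|_{z=0}=0$, $j<\mu$. Then Lemma \ref{L1} and \eqref{estL2} hold in the form described in Remark \ref{general}.
\end{lem}

\begin{proof}
Estimate \eqref{estL2} with $\Lambda=1$ follows from the second line of \eqref{interp} with $j=0$, since $\cD W=\cP W-XW$.

For Lemma \ref{L1}, let $J$ be an even Friedrichs mollifier in $\theta$. The operator $J(q\cdot V)\partial_\theta J$ is bounded, and $X+\cD$ generates a contraction semigroup. So Duhamel's formula solves
\[
\cP W+J(q\cdot V)\partial_\theta JW=F,
\]
and difference quotients show that $W\in L^2H^\infty$. Since $q\cdot V$ is a real scalar,
\[
{\rm Re}\,\big(J(q\cdot V)\partial_\theta JW,W\big)=-\tfrac12\big((q\cdot\partial_\theta V)JW,JW\big).
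\]
With accretivity, this gives $\gamma|W|_{0,0,\gamma}\leq C(K)|F|_{0,0,\gamma}$ for $\gamma\geq\gamma_0(K)$. The commutators with $\partial^\alpha$ have order at most $|\alpha|$, so we also get bounds in every $L^2H^n$ that are independent of $J$. Letting $J\to I$ produces a solution. The same energy estimate without $J$ gives \eqref{estL1} and uniqueness.
\end{proof}

We lift the boundary data at the scale suggested by \eqref{interp}. Choose a real $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$. For $h=(h_j)_{j<\mu}$, set
\[
\widehat{\cJ h}:=\psi\big(|k|^{1-1/\nu}z\big)\sum_{j<\mu}\frac{(ikz)^j}{j!}\,\hat h_j.
\]
Then $Y^j\cJ h|_{z=0}=h_j$. Let $0\leq\delta<\frac1{2\nu}$. We say that $h=O(\varrho)$ in $\cZ_{\rm data}^\delta$ if
\[
h_j=O(\varrho)\ \text{ in }\ \cZ^{\kappa-\delta-j/\nu}\quad\text{for all }j<\mu.
\]
In the variable $|k|^{1-1/\nu}z$, each term of $\widehat{\cJ h}$ is then a fixed function times a coefficient of size $\varrho|k|^{\kappa-\delta}$. In that variable, $\cD_k$ depends only on the sign of $k$. Therefore
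\begin{equation}\label{lift}
\partial_z^i\cJ h\ \ (i\geq0)\quad\text{and}\quad\cD\cJ h\quad\text{are }O(\varrho)\text{ in }\cZ_2^{\kappa-\ell-\delta}.
\end{equation}
By \eqref{ineq} we have $-\frac12<\kappa-\ell-\delta\leq0$. In particular, $\cJ h=O(\varrho)$ in $H^\infty(\Omega_T)$ and $\cD\cJ h=O(\varrho)$ in $L^2H^\infty$.

\subsection{Existence, stability and low frequency bounds}

\begin{prop}\label{exist}
Let $0\leq\delta<\frac1{2\nu}$.

(a) If $h\in\cZ^\delta_{\rm data}$, then \eqref{profile} has a solution in $H^\infty(\Omega_T)$ for some $T>0$. Solutions in $H^\infty(\Omega_T)$ are unique for every $T$.

(b) Fix any $T>0$. Let $\usig$ be a family of solutions with data $\uh$, bounded in $H^\infty(\Omega_T)$. Suppose that $h-\uh=O(\varrho)$ in $\cZ^\delta_{\rm data}$. If $\varrho$ is small enough, the solution $\sigma$ with data $h$ exists on $\Omega_T$, and $\sigma-\usig=O(\varrho)$ in $H^\infty(\Omega_T)$.
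\end{prop}

\begin{proof}
By Lemma \ref{profL} and Remark \ref{general}, we can use Proposition \ref{stab} with $\Phi(\sigma)=E\sigma$ and $\Lambda=1$.

For (a), take $\uU=\cJ h$. Its residual $R$ lies in $L^2H^\infty$ and vanishes for $t<0$. On $\Omega_T$ we therefore have $|R|_{0,n}\leq CT|R|_{0,n+1}$, and the proposition applies with $\varrho=T$ small. Uniqueness follows from the $L^2$ estimate for the difference of two solutions.

For (b), take $\uU=\usig+\cJ(h-\uh)$. Its residual is $O(\varrho)$ by \eqref{lift}.

This gives the stated bounds in $L^2H^\infty\cap L^\infty H^\infty$. Equation \eqref{profile} then bounds $\partial_z^\nu$, and interpolation bounds the lower normal derivatives. Differentiating \eqref{profile} in $z$ bounds the higher ones by induction.
\end{proof}

\begin{prop}\label{lowfreq}
Let $0\leq\delta<\frac1{2\nu}$. Let $\sigma$ and $\usig$ be solutions with data $h$ and $\uh$, bounded in $H^\infty(\Omega_T)$. Suppose that $\sigma-\usig=O(\varrho)$ in $H^\infty(\Omega_T)$ and $h-\uh=O(\varrho)$ in $\cZ_{\rm data}^\delta$. Then
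\[
Y^j(\sigma-\usig)=O(\varrho)\quad\text{in }\ \cZ_2^{\kappa-\ell-\delta-j/\nu}\ \ (j\leq\nu)\quad\text{and in }\ \cZ_\infty^{\kappa-\delta-j/\nu}\ \ (j<\nu).
\]
\end{prop}

\begin{proof}
The function $w:=\sigma-\usig-\cJ(h-\uh)$ satisfies the homogeneous boundary conditions, and
\[
(X+\cD-E)w=-(X+\cD-E)\cJ(h-\uh)-\big((q\cdot\sigma)\partial_\theta\sigma-(q\cdot\usig)\partial_\theta\usig\big).
\]
By \eqref{lift} and Lemma \ref{product}, the right side is $O(\varrho)$ in $\cZ_2^{\kappa-\ell-\delta}$. The operator on the left has constant coefficients. For each $k$, Lemma \ref{accretive} gives energy estimates for $\hat w(k)$ and its $x'$-derivatives, with constants independent of $k$. So $w=O(\varrho)$ in $\cZ_2^{\kappa-\ell-\delta}$, and by the equation the same holds for $\cD w$. Adding back the lift, we get this bound for $\sigma-\usig$ and $\cD(\sigma-\usig)$. The result now follows from \eqref{interp}.
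\end{proof}

\section{Error analysis}\label{error}

\subsection{Moment-zero correctors}

Again we fix $m\in\cI$ and drop the index. Let $\sigma$ be a family of solutions of \eqref{profile}, bounded in $H^\infty(\Omega_T)$, with data bounded in $\cZ^0_{\rm data}$. Proposition \ref{lowfreq} with $\usig=0$ and $\delta=0$ gives
\begin{equation}\label{Ybounds}
Y^j\sigma=O(1)\quad\text{in }\ \cZ_2^{\kappa-\ell-j/\nu}\ \ (j\leq\nu)\quad\text{and in }\ \cZ_\infty^{\kappa-j/\nu}\ \ (j<\nu).
\end{equation}
We use \eqref{profile2} to eliminate $\partial_\theta Y^\nu\sigma$ from \eqref{defS}. This gives $S=S_1+S_2$, where
\begin{align*}
S_1&:=(L'-F_0)\sigma-c^{-1}A_d\Pi_{\nu-1}(X-E)\sigma,\\
S_2&:=\cM(\sigma)\partial_\theta\sigma-c^{-1}A_d\Pi_{\nu-1}(q\cdot\sigma)\partial_\theta\sigma.
\end{align*}
By \eqref{lax} and Lemma \ref{structure}(a), we have $\Pi_0S_1=\Pi_0S_2=0$. The linear term $S_1$ satisfies the bounds \eqref{Ybounds}. The quadratic term $S_2$ satisfies those of Lemma \ref{product}.

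These two terms need different cutoffs. Let $\chi$ and $\tilde\chi$ be the Fourier multipliers given by the characteristic functions of $\{|k|\geq\eps\}$ and $\{|k|\geq\eps^{1/\nu}\}$. Choose a real matrix $Q$ with $L_mQ=I-\Pi_0$, and define
\begin{equation}\label{defV}
V:=\sum_{j<\nu}\eps^{j/\nu}\Pi_jY^j\chi\sigma+V',\qquad V':=-\eps\,Q\,\partial_\theta^{-1}(\chi S_1+\tilde\chi S_2).
\end{equation}

\begin{prop}\label{corrector}
Let $0<s<\frac1{2\nu}$.

(a) We have $V-\sigma=O(\eps^s)$ in $L^2H^\infty\cap L^\infty H^\infty$, and $V'=O(\eps^{1/2})$ in $L^\infty H^\infty$. The function $\eps\partial_{x_d}[V]$ is bounded in $L^\infty$.

(b) We have $A_d\cP[V]-F_0[V]+[\cM(\sigma)\partial_\theta\sigma]=O(\eps^{\ell+s})$ in $L^2H^\infty$.
\end{prop}

\begin{proof}
\textbf{1.} Consider $(1-\chi)\sigma$, the terms with $j\geq1$ in \eqref{defV}, the term $V'$, and $\eps^{1/\nu}\chi YS_1$. By \eqref{Ybounds} and Lemma \ref{product}, the Fourier transform of each is bounded in $L^2_zH^n_{x'}$ by
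\begin{equation}\label{kbound}
C_n\min(1,\eps/|k|)^{1/\nu}\,|k|^{\kappa-\ell}\langle k\rangle^{-n}\leq C_n\,\eps^s\,|k|^{\kappa-\ell-s}\langle k\rangle^{-n}.
\end{equation}
Since $\ell+s<1/2$ and $\kappa\geq0$, these terms are $O(\eps^s)$ in $L^2H^\infty$.

In $L^\infty_zH^n_{x'}$, the transform of $V-\sigma$ satisfies the same bound without the factor $|k|^{\kappa-\ell}$. So $V-\sigma=O(\eps^s)$ in $L^\infty H^\infty$. The transform of $V'$ is supported in $|k|\geq\eps$ and is bounded in that norm by $C_n\eps|k|^{-1}\langle k\rangle^{-n}$. So $V'=O(\eps^{1/2})$ in $L^\infty H^\infty$.

\textbf{2.} We have $\eps\partial_{x_d}[V]=[\omega_m\partial_\theta V+\eps^{1/\nu}\partial_zV]$. The operator $\eps^{1/\nu}\partial_z$ sends $\eps^{j/\nu}Y^j\chi\sigma$ to $\eps^{(j+1)/\nu}\partial_\theta Y^{j+1}\chi\sigma$. For $j+1<\nu$, this is bounded by \eqref{Ybounds}. For $j+1=\nu$, it equals $\eps c^{-1}\chi\cD\sigma$, which is bounded by \eqref{profile2}. Finally, $\partial_zV'$ is bounded because the multipliers $\eps\partial_\theta^{-1}\chi$ and $\eps\partial_\theta^{-1}\tilde\chi$ are bounded by $1$. This proves (a).

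\textbf{3.} We have $\eps^{-1}L_m\partial_\theta V'=-\chi S_1-\tilde\chi S_2$. Using \eqref{chain}, \eqref{telescope} and \eqref{defS}, we find that the expression in (b) equals $[\cR_m]$, where
\begin{align*}
\cR_m={}&(1-\chi)\cM(\sigma)\partial_\theta\sigma+(\chi-\tilde\chi)S_2-\eps^{1/\nu}A_dQ\,\tilde\chi YS_2\\
&-\eps^{1/\nu}A_dQ\,\chi YS_1+(L'-F_0)(V-\chi\sigma).
\end{align*}
The second line is $O(\eps^s)$ in $L^2H^\infty$ by step 1. The first two terms are bounded in $\cZ_2^0$ and supported in $|k|\leq\eps^{1/\nu}$, so they are $O(\eps^{1/(2\nu)})$. Since $\partial_zS_2$ is bounded in $\cZ_2^0$, the third term is at most
\[
C\eps^{1/\nu}\Big(\int_{|k|\geq\eps^{1/\nu}}k^{-2}\,\dd k\Big)^{1/2}\leq C\eps^{1/(2\nu)}
\]
in each $L^2H^n$. Now (b) follows from \eqref{scale}.
\end{proof}

\subsection{Interactions between distinct modes}

\begin{lem}\label{cross}
If $u$ and $v$ are bounded in $H^\infty(\Omega_T)$ and $m\neq m'$, then $[u]_m[v]_{m'}=O(\eps^{1/2})$ in $L^2H^\infty$.
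\end{lem}

\begin{proof}
Tangential derivatives commute with the brackets, so it suffices to bound the $L^2$ norm. Put
\[
u^*(\theta):=\sup_{x',z}|u|,\qquad v^*(\theta):=\big|\sup_z|v|\big|_{L^2(x')}.
\]
Both are bounded in $L^2(\R)$ by the Sobolev embedding. Hence
\[
|[u]_m[v]_{m'}|_{0,0}^2\leq\iint u^*\Big(\theta+\frac{\omega_mx_d}\eps\Big)^2v^*\Big(\theta+\frac{\omega_{m'}x_d}\eps\Big)^2\dd\theta\,\dd x_d\leq\frac{\eps\,|u^*|^2_{L^2}|v^*|^2_{L^2}}{|\omega_m-\omega_{m'}|}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Let $\varrho:=\eps^{\ell_*+\delta}$, and note that $\ell_*+\delta<1/2$. We construct an approximate solution whose residuals are $O(\varrho)$.

\medskip
\textbf{1. The leading profiles.} The data \eqref{data0} are $O(\eps^{a-\kappa_m})$ in $\cZ^0_{\rm data}$, and
\[
\sigma_m^0=O(\eps^{a-\kappa_m})\quad\text{in }H^\infty(\Omega_T).
\]
If $\kappa_m=a$, this holds because $T<T_*$. If $\kappa_m<a$, it follows from Proposition \ref{exist}(b) with $\usig=0$.

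For a family of profiles $\sigma=(\sigma_m)_{m\in\cI}$, the components that the boundary conditions do not prescribe contribute the trace
\[
\cT[\sigma]:=\eps^{-a}B\sum_{m\in\cI}\ \sum_{\mu_m\leq j<\nu_m}\eps^{j/\nu_m}\Pi_{m,j}\,\chi Y^j\sigma_m|_{z=0}.
\]
Apply Proposition \ref{lowfreq} to $\sigma_m^0$, with $\usig=0$ and $\delta=0$. The $(m,j)$ term of $\cT[\sigma^0]$ has a transform bounded by $C_n(\eps/|k|)^{j/\nu_m-\kappa_m}\langle k\rangle^{-n}$. For $j\geq\mu_m$ the exponent is at least $1/\nu_*$. Thus
\begin{equation}\label{T0}
|\widehat{\cT[\sigma^0]}(k)|_{H^n}\leq C_n\,{\bf 1}_{|k|\geq\eps}\,(\eps/|k|)^{1/\nu_*}\langle k\rangle^{-n}.
\end{equation}

\textbf{2. The corrected profiles.} Set
\[
H:=\chi G-\cT[\sigma^0],\qquad h_{m,j}:=\eps^{a-j/\nu_m}H_{m,j}\quad(j<\mu_m).
\]
Then $\chi H=H$. By \eqref{T0}, we have $H=O(1)$ in $\cZ^0$ and $H-G=O(\eps^\delta)$ in $\cZ^{-\delta}$. Also,
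\[
\hat h_{m,j}=\eps^{a-\kappa_m}\,|k|^{\kappa_m-j/\nu_m}\,(\eps/|k|)^{\kappa_m-j/\nu_m}\,\hat H_{m,j}.
\]
The exponent $\kappa_m-j/\nu_m$ is zero for $j=\mu_m-1$, and it is at least $1/\nu_*>\delta$ for smaller $j$. Since $|k|\geq\eps$ on the support of $\hat H$, we conclude that
\[
h_m=O(1)\ \text{ in }\cZ^0_{\rm data},\qquad h_m-h_m^0=O(\eps^{a-\kappa_m+\delta})\ \text{ in }\cZ^\delta_{\rm data}.
\]
By Proposition \ref{exist}(b), for small $\eps$ there are solutions $\sigma_m$ on $\Omega_T$ with data $h_m$, and
\begin{equation}\label{close}
\sigma_m-\sigma_m^0=O(\eps^{a-\kappa_m+\delta})\quad\text{in }H^\infty(\Omega_T).
\end{equation}
Proposition \ref{lowfreq}, applied to this difference, gives
\begin{equation}\label{T1}
|\widehat{\cT[\sigma-\sigma^0]}(k)|_{H^n}\leq C_n\,{\bf 1}_{|k|\geq\eps}\,(\eps/|k|)^{\delta+1/\nu_*}\langle k\rangle^{-n}.
\end{equation}

\textbf{3. The approximate solution.} Let $V_m$ and $V_m'$ be built from $\sigma_m$ as in \eqref{defV}. Put
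\[
\uU:=\sum_{m\in\cI}[V_m]_m+U_e,\qquad U_e(x,\theta):=\eps^a\,\cU_e[H]\Big(x',\frac{x_d}\eps,\theta\Big).
\]
By \eqref{evan}, $U_e$ is bounded in $L^\infty H^\infty$. So is $\eps\partial_{x_d}U_e=-\tA(\beta)\partial_\theta U_e$. Moreover $A_d\cP U_e=L'U_e$, and
\[
|U_e|_{0,n}^2\leq C_n\int_{|k|\geq\eps}\frac{\eps}{|k|}\,\langle k\rangle^{-2}\,\dd k\leq C_n\,\eps\log(1/\eps).
\]
So $U_e=O(\varrho)$ in $L^2H^\infty$.

We apply Proposition \ref{corrector} to each mode, with $s=\ell_*+\delta-\ell_m\in[\delta,\frac1{2\nu_m})$. It shows that $\uU$ is bounded in $L^2H^\infty\cap L^\infty H^\infty$, and that $\eps\partial_{x_d}\uU$ is bounded. With \eqref{scale}, it also gives
\begin{equation}\label{Uclose}
\uU-\sum_{m\in\cI}[\sigma_m]_m=O(\varrho)\quad\text{in }L^2H^\infty.
\end{equation}

\textbf{4. The interior residual.} By \eqref{taylor}, the residual $R$ of $\uU$ satisfies
\begin{align*}
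A_dR={}&\sum_m\Big(A_d\cP[V_m]_m-F_0[V_m]_m+[\cM(\sigma_m)\partial_\theta\sigma_m]_m\Big)\\
&+\Big(\cM(\uU)\partial_\theta\uU-\sum_m[\cM(\sigma_m)\partial_\theta\sigma_m]_m\Big)+(L'-F_0)U_e+\eps\,\cR(\uU,\partial\uU).
\end{align*}
The first sum is $O(\varrho)$ in $L^2H^\infty$ by Proposition \ref{corrector}(b). The second group is $O(\varrho)$ by \eqref{Uclose} and Lemma \ref{cross}. The last two terms are $O(\varrho)$ by step 3.

\medskip
\textbf{5. The boundary residual.} By \eqref{decomp} and the choice of $h_{m,j}$,
\[
B\uU|_{x_d=0}=\eps^aH+\eps^a\cT[\sigma]+B\sum_mV_m'|_{z=0}.
\]
Therefore
\[
r=-\eps^a(1-\chi)G+\eps^a\cT[\sigma-\sigma^0]+B\sum_mV_m'|_{z=0}.
\]
The first and last terms are $O(\eps^{1/2})$ in $H^\infty$. Let $s':=\delta+\min(1/\nu_*,\ell_*)$, so that $s'<1/2$. By \eqref{T1}, the middle term is $O(\eps^{a+s'})$. By \eqref{ineq} we have $a+1/\nu_*\geq\ell_*$, and so $a+s'\geq\ell_*+\delta$. Thus $r=O(\varrho)$ in $H^\infty$.

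\medskip
\textbf{6. Conclusion.} Since $\Lambda\varrho=\eps^\delta\to0$, Proposition \ref{stab} gives an exact solution $U$ of \eqref{abstract} on $\Omega_T$. It is bounded in $L^2H^\infty\cap L^\infty H^\infty$, and $U-\uU=O(\eps^\delta)$ in $L^\infty H^\infty$. For fixed $\eps$, the equation shows that $U\in H^\infty(\Omega_T)$. So $v_\eps(x):=\eps U(x,\phi_0/\eps)$ belongs to $H^\infty(\cO_T)$ and solves \eqref{main}.

Let $U^\app:=\sum_m[\sigma^0_m]_m+\eps^a\cU_e[G](x',x_d/\eps,\theta)$. We use Proposition \ref{corrector}(a), the estimate \eqref{close}, and the bound $H-G=O(\eps^\delta)$ in $\cZ^{-\delta}$. Together they give
\[
U-U^\app=O(\eps^\delta)\quad\text{in }L^\infty H^\infty.
\]
This bounds $u_\eps-u^\app_\eps$ and $\eps\nabla_{x'}(u_\eps-u_\eps^\app)$ in $L^\infty$. For the normal derivative, we have in $L^\infty$
\[
(\eps\partial_{x_d}+\tA(\beta)\partial_\theta)U=O(\eps),\qquad(\eps\partial_{x_d}+\tA(\beta)\partial_\theta)U^\app=\sum_m\eps^{1/\nu_m}[\partial_z\sigma^0_m]_m.
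\]
Hence $\eps\partial_{x_d}(U-U^\app)=O(\eps^\delta)$ as well. The bound on $\|u_\eps\|_{\eps,T}$ follows in the same way.

Finally, the difference $w$ of two Lipschitz solutions solves the problem of Theorem \ref{kreiss} with $g=0$ and $|F|\leq C|w|$. Taking $\gamma$ large gives $w=0$. \qed

\section{Sharpness of the amplitude}\label{sharp}

We now prove Theorem \ref{thmB}. The idea is to compare two constraints on the trace of the solution. The boundary condition forces a certain component of the trace to have size $\eps^a$. A pointwise bound in the interior forces that component to be $O(\eps^{\kappa_*})$.

\medskip
\textbf{1. Setting.} Choose $m$ with $\kappa_m=\kappa_*>a$, and drop the index. Then $\mu\geq2$. Let $P$ be the spectral projector of $\tA(\beta)$ for the eigenvalue $-\omega_m$, and put $\cN:=(\tA(\beta)+\omega_m)P$. For $k\neq0$, let $\mathcal B(k)$ be the inverse of $B:\E^s(k\beta)\to\C^p$. It depends only on the sign of $k$, and $\mathcal B(-k)=\overline{\mathcal B(k)}$.

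By Lemma \ref{structure}, $\cN^{\mu-1}\Pi_{\mu-1}r=\pm r$ for $r\in K_m$. So the real vector $\be=B\Pi_{\mu-1}r$, with $r\neq0$ real, satisfies
\[
c_0:=|\cN^{\mu-1}\mathcal B(\pm1)\be|>0.
\]
The real vectors with $c_0=0$ therefore form a proper subspace of $\R^p$. We take $\be$ outside it.

If $\ueta=0$, Euler's identity for $\lambda_m$ gives $\omega_m\partial_{\xi_d}\lambda_m=-\utau\neq0$, and the mode does not glance. So $\ueta\neq0$, say $\ueta_1\neq0$. On the boundary we use the coordinates
\[
x^\sharp:=(t,y_2,\dots,y_{d-1}),\qquad\theta:=\phi_0/\eps.
\]
We write $\|\cdot\|_\gamma$ for the norm of $L^2(\{t<T\},{\rm e}^{-2\gamma t}\dd x^\sharp\dd\theta)$. In these coordinates, $g^\eps:=g(x',\phi_0/\eps)$ converges in $L^2$ to the restriction $g^0$ of $g$ to $\{\phi_0=0\}$. By hypothesis, $\|g^0\|_\gamma\neq0$.

Suppose that solutions with $\|u_\eps\|_{\eps,T}\leq K$ exist along a sequence $\eps\to0$. The equation gives the pointwise bound
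\begin{equation}\label{pointwise}
\Big|\partial_{x_d}u_\eps+\sum_{j<d}\tA_j\partial_{x_j}u_\eps\Big|\leq C_K|u_\eps|\leq C_KK.
\end{equation}
When the $A_j$ are constant, \eqref{pointwise} needs only $|u_\eps|\leq K$. The gradient bound is not used again, so the argument also proves the last assertion of the theorem.

\medskip
\textbf{2. The trace is close to the linear one.} Let $u_\eps^{\rm lin}$ solve the problem of Theorem \ref{kreiss} with $v=0$, $F=0$ and boundary data $\eps^ag^\eps\be$. Let $w_\eps$ and $w_\eps^{\rm lin}$ be the traces of $\eps^{-a}u_\eps$ and $\eps^{-a}u_\eps^{\rm lin}$.

Apply Theorem \ref{kreiss} to $u_\eps$, with $v=0$. For large $\gamma$, \eqref{pointwise} lets us absorb the source. So the weighted $L^2$ norm of $u_\eps$ is at most $C\gamma^{-1/2}$ times that of the boundary data. A second application, to $u_\eps-u_\eps^{\rm lin}$, gives
\begin{equation}\label{nearlin}
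\|w_\eps-w_\eps^{\rm lin}\|_\gamma\leq\frac{C_K'}\gamma\,\|g^\eps\|_\gamma\qquad\text{for }\gamma\geq\gamma_K.
\end{equation}

The trace $w_\eps^{\rm lin}$ is obtained from $g^\eps\be$ by the bounded Fourier--Laplace multiplier $(B|_{\E^s(\zeta)})^{-1}$. In our coordinates $\zeta=\zeta^\sharp+k\beta/\eps$, where $\zeta^\sharp$ is dual to $x^\sharp$ and contains the term $-i\gamma$. Since $\E^s$ is homogeneous and continuous, the multiplier converges pointwise to $\mathcal B(k)$. By dominated convergence, $w_\eps^{\rm lin}$ converges in the norm $\|\cdot\|_\gamma$ to $w^{\rm lin}:=\mathcal B(D_\theta)g^0\be$.

Passing to a subsequence, $w_\eps$ converges weakly to some $w$. We then have
\begin{equation}\label{limit}
\|w-w^{\rm lin}\|_\gamma\leq\frac{C_K'}{\gamma}\,\|g^0\|_\gamma,\qquad\|\cN^{\mu-1}w^{\rm lin}\|_\gamma=c_0\|g^0\|_\gamma.
\end{equation}

\textbf{3. The interior bound gives $\cN^{\mu-1}w=0$.} Let $\varphi(x^\sharp,\theta)$ be a scalar test function supported in $t<T$. For $j\geq0$ put
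\[
I_j(x_d):=\cN^jP\int u_\eps(x)\,(\partial_\theta^j\varphi)\Big(x^\sharp,\frac{\phi_0+\omega_mx_d}{\eps}\Big)\,\dd x^\sharp\,\frac{\dd\phi_0}\eps.
\]
Then $I_0=O(1)$ and $I_\nu=0$. Differentiate in $x_d$, use \eqref{pointwise}, and integrate by parts in $x'$. This gives
\[
I_j'=\eps^{-1}I_{j+1}+O(1).
\]
Set $J_j(z):=\eps^{-j/\nu}I_j(\eps^{1-1/\nu}z)$. For $j<\nu$ we get $J_j'=J_{j+1}+O(1)$. Hence
\[
J_0(z)=\sum_{j<\nu}J_j(0)\,\frac{z^j}{j!}+O(1),\qquad0\leq z\leq1.
\]
Since $J_0$ is bounded, so are the coefficients $J_j(0)$ of this polynomial. In particular,
\[
\int\cN^{\mu-1}w_\eps\,\partial_\theta^{\mu-1}\varphi\ \dd x^\sharp\dd\theta=\eps^{-a}I_{\mu-1}(0)=O(\eps^{\kappa_*-a})\longrightarrow0.
\]
So $\partial_\theta^{\mu-1}\cN^{\mu-1}w=0$. As $w$ is square integrable in $\theta$, we conclude that $\cN^{\mu-1}w=0$.

Now \eqref{limit} gives $c_0\|g^0\|_\gamma\leq|\cN^{\mu-1}|\,C_K'\gamma^{-1}\|g^0\|_\gamma$. This is false for large $\gamma$, and Theorem \ref{thmB} is proved. \qed

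\appendix
\section{The stable subspace at a glancing frequency}\label{append}

We prove Lemma \ref{structure}, dropping the index $m$ where possible. The functions $\lambda(0,\ueta,\omega_m+h)$ and $\Pi(h)$ extend holomorphically to small complex $h$. By \eqref{order},
\[
(L_m+hA_d)\,\Pi(h)=\big(c\,h^\nu+O(h^{\nu+1})\big)\,\Pi(h).
\]
Compare the coefficients of $h^j$ for $j\leq\nu$, and multiply the last relation on the left by $\Pi_0$. Since $\Pi_0L_m=0$, this gives (a).

We have $\tA(\beta)+\omega_m=A_d^{-1}L_m$. By (a), for $r\in K_m$ this matrix sends $\Pi_jr$ to $-\Pi_{j-1}r$ when $1\leq j<\nu$, and it sends $\Pi_0r=r$ to $0$. So the spaces $\Pi_jK_m$, $j<\nu$, are independent, and each has dimension $\dim K_m$. The multiplicity of $\omega_m$ as a root of $\det L(\beta,\cdot)$ is $\nu\dim K_m$. These spaces therefore fill the generalized eigenspace, which proves (b).

For (c), it suffices by homogeneity and conjugation to take $k=1$. Let $\zeta=(\utau-i\gamma,\ueta)$, with $\gamma>0$ small. The eigenvalues of $\cA(\zeta)$ near $i\omega_m$ are $i(\omega_m+h_l)$, where $h_1,\dots,h_\nu$ are the distinct small solutions of
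\[
\utau+\lambda(0,\ueta,\omega_m+h)=i\gamma.
\]
The corresponding eigenspaces are $\Pi(h_l)K_m$. Since $c\,h_l^\nu\sim i\gamma$, exactly $\mu$ of the roots have positive imaginary part, say $h_1,\dots,h_\mu$.

For $r\in K_m$ and $j<\mu$, the space $\E^s(\zeta)$ thus contains the divided difference of $h\mapsto\Pi(h)r$ at the points $h_1,\dots,h_{j+1}$. This divided difference tends to $\Pi_jr$ as $\gamma\to0$. The part of $\E^s(\zeta)$ that comes from eigenvalues away from the imaginary axis tends to $\E^e(\beta)$. So $\E^s(\beta)$ contains the right side of (c). That sum is direct by (b), and its dimension is $\dim\E^e(\beta)+\sum_m\mu_m\dim K_m=\dim\E^s(\zeta)$. The two spaces are therefore equal. \qed

\end{document}
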